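\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{{\rm i}}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Tr}{\mathcal T}
\newcommand{\Ze}{\mathcal Z}
\newcommand{\Rem}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\bj}{\mathbf j}
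\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of almost global existence for Hamiltonian
Klein-Gordon equations on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bambusi, Delort, Gr\'ebert and
Szeftel on almost global existence of small solutions of Hamiltonian
semi-linear Klein-Gordon equations on Zoll manifolds, and of their
Birkhoff normal form theorem. The homological equation is solved by
integration along the linear flow. As a result, Moser's product
inequality replaces all estimates on products of eigenfunctions.
\end{abstract}

\section{Introduction}

On a compact connected Riemannian manifold $(M,g)$ of dimension $d\geq1$,
without boundary, consider the equation
\begin{equation}\label{KG}
(\partial_t^2-\Delta_g+V+m^2)v=-\partial_2f(x,v).
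\end{equation}
The mass $m$ is positive, the potential $V\geq0$ is smooth, and
$f\in C^\infty(M\times\R,\R)$ satisfies $f(x,v)=O(v^3)$ at $v=0$. Bambusi,
Delort, Gr\'ebert and Szeftel \cite{BDGS} proved the following when $M$ is
a Zoll manifold. For almost every $m$, every $r$ and every large $s$, data
of size $\epsilon\ll1$ in $H^s\times H^{s-1}$ produce a solution which
exists, and stays of size $\epsilon$ in the same space, during a time of
order $\epsilon^{-r}$. They deduced this from a Birkhoff normal form
theorem. We prove both results here by a more elementary method.

\medskip

We first recall how such theorems have been obtained. After the one
dimensional results of Bourgain \cite{Bo96} and Bambusi \cite{Bam03},
Bambusi and Gr\'ebert \cite{BG} identified the mechanism: small divisors
cause a loss in the third largest frequency of a monomial only, and a tame
inequality absorbs this loss. The difficulty is to keep the tame
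inequality when the coefficients of a polynomial are divided by the small
divisors. In \cite{BG} this is ensured by the \emph{tame modulus}
hypothesis, which asks that the polynomial remain tame when its
coefficients are replaced by their absolute values. Checking it requires
information on the eigenfunctions.

On Zoll manifolds, \cite{BDGS} uses instead the theory of Delort and
Szeftel \cite{DS1,DS2}. This consists of an almost orthogonality estimate
for products of eigenfunctions, classes of multilinear forms modelled on
that estimate, boundedness and composition theorems for these classes, and
a Neumann series argument which deals with the width of the eigenvalue
clusters. The simplest later accounts known to us, the lectures of
Gr\'ebert \cite{Gre07} and of Bambusi \cite{Bam08} (the latter with
complete proofs on spheres), are also built on polynomials with localized
coefficients, and so are the extensions \cite{BFLM,LX}. Recently Bambusi,
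Bernier, Gr\'ebert and Imekraz \cite{BBGI} obtained almost global existence
on every compact manifold. Their proof relies on multilinear estimates too,
and it controls the solution in a lower norm than that of the data, so it
does not contain the theorem of \cite{BDGS}.

\medskip

Our observation is that \emph{the homological equation can be solved in the
class of tame polynomials itself}. Split a polynomial $Q$ into pieces
$Q^{[N]}$ according to the third largest frequency $N$. The nonzero
divisors which have to be inverted in $Q^{[N]}$ are at least
$\gamma_N=cN^{-\nu}$ in modulus. Now the function $1/(\im\xi)$ agrees, for
$|\xi|\geq1$, with the Fourier transform of an integrable function $W$. The
division is therefore carried out by the formula
\[
F(u)=\sum_{N\geq1}\frac1{\gamma_N}\int_\R W(t)\,
Q^{[N]}\bigl(e^{\im t\Lambda/\gamma_N}u\bigr)\,dt,
\qquad \Lambda=\sqrt{-\Delta_g+V+m^2}.
\]
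The linear flow is an isometry of every Sobolev space, so the integral
preserves the tame inequality, and the same inequality makes the series
converge. No coefficient of $Q$ is ever estimated. None of the four tools
listed above is needed, and $F$ is visibly real valued. We also include an
elementary proof of the small divisor estimate, so that no result of
\cite{BDGS,DS1,DS2} is used.

Several ingredients are borrowed. The role of the third largest frequency
and of the tame inequality comes from \cite{Bam03,BG}. Inverting a
derivation by means of an $L^1$ kernel is an old device, related to Bohr's
inequality. It appears in operator theory \cite{BDM} and in the study of
gapped quantum systems \cite{HW,BDF}, and its analogue for periodic flows
is familiar in Hamiltonian PDEs \cite{Bam99}. The small divisor estimate is
due to Delort and Szeftel \cite{DS1,DS2}. Our proof of it differentiates
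with respect to the mass, as in \cite{Bam03}, but uses Newton interpolation
in place of a Vandermonde determinant, which degenerates inside a cluster.
The Lie transform and the final energy argument are standard. What we
believe to be new is the combination of the splitting with the kernel, in
lemma \ref{l.split} and proposition \ref{p.hom}.

\medskip

Two limitations should be mentioned. The method needs nonlinear vector
fields which are bounded on $H^s$, so it does not reach the quasi-linear
equations treated by Delort \cite{D15}. It also gives no information on the
exceptional masses.

\section{Statement of main results}

Section \ref{s.ag} contains the almost global existence theorem and the
classical facts that we quote. Notation is fixed in section \ref{s.ham},
and the normal form theorem is stated in section \ref{s.bnf}.

\subsection{Almost global solution}\label{s.ag}

We call $(M,g)$ a \emph{Zoll manifold} if its geodesic flow on the unit
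cosphere bundle is periodic. This is assumed from now on. We study
\eqref{KG} with real valued data
\begin{equation}\label{data}
v|_{t=0}=\epsilon v_0,\qquad \partial_tv|_{t=0}=\epsilon v_1.
\end{equation}

\begin{theorem}[{\cite[theorem 2.2]{BDGS}}]\label{thm1}
There are a set $\N\subset(0,+\infty)$ of measure zero and, for each
integer $r\geq1$, an integer $s_0$ with the following property. Let
$m\in(0,+\infty)\setminus\N$, let $s\geq s_0$, and let $f$ be as in
\eqref{KG}. Then one can find $\epsilon_0,c,C>0$ such that, whenever
$0<\epsilon<\epsilon_0$ and $(v_0,v_1)$ lies in the unit ball of
$H^s(M,\R)\times H^{s-1}(M,\R)$, problem \eqref{KG}, \eqref{data} has a
unique solution
\[
v\in C^0([-T_\epsilon,T_\epsilon],H^s(M,\R))\cap
C^1([-T_\epsilon,T_\epsilon],H^{s-1}(M,\R)),
\qquad T_\epsilon=c\epsilon^{-r},
\]
and $\norm{v(t)}_{H^s}+\norm{\partial_tv(t)}_{H^{s-1}}\leq C\epsilon$ for
$|t|\leq T_\epsilon$.
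\end{theorem}

\noindent{\bf Comments}

\smallskip

The geometry enters through the spectrum of $P=\sqrt{-\Delta_g+V}$. Let
$\tau$ be the period of the geodesic flow and $\beta=2\pi/\tau$. By the
theorem of Weinstein \cite{W} and Colin de Verdi\`ere \cite{CV}, there are
$\alpha\in\R$ and $C>0$ such that each eigenvalue $\lambda>0$ of $P$ lies
within $C/\lambda$ of $\beta\Z+\alpha$. Put finitely many eigenvalues in a
first interval and shift $\alpha$ by a multiple of $\beta$. This yields
disjoint compact intervals $K_1,K_2,\dots$, in increasing order, which
cover the spectrum of $P$ and satisfy
\begin{equation}\label{cluster}
|\lambda-\beta n-\alpha|\leq c_0n^{-\delta}\qquad(\lambda\in K_n)
\end{equation}
with $\delta=1$. We fix any such family, for any $\delta\in(0,1]$; this
includes the families used in \cite{BDGS}. The gaps between consecutive
intervals tend to $\beta$, so distinct $K_n$ are at distance at least some
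$c_1>0$.

Let $(e_a)_{a\geq1}$ be a real orthonormal basis of eigenfunctions,
$Pe_a=\lambda_ae_a$, and define $n(a)$ by $\lambda_a\in K_{n(a)}$. Weyl's
law gives
\begin{equation}\label{weyl}
\#\{a:\ n(a)\leq N\}\leq CN^d\qquad(N\geq1).
\end{equation}
With $\Pi_n=\mathbf 1_{K_n}(P)$, we equip $H^s=H^s(M,\C)$, $s\in\R$, with
the equivalent norm
\[
\norm{u}_s^2=\sum_{n\geq1}n^{2s}\norm{\Pi_nu}_{L^2}^2 .
\]

Besides \eqref{cluster} and \eqref{weyl}, we quote two standard facts on
Sobolev spaces (see \cite[chapter 13]{Tay}). The first is Moser's
inequality
\begin{equation}\label{moser}
\norm{uu'}_s\leq C\bigl(\norm{u}_s\norm{u'}_\sigma
+\norm{u}_\sigma\norm{u'}_s\bigr),\qquad s\geq\sigma>d/2 .
\end{equation}
The second is that $v\mapsto\phi(\cdot,v)$ is a smooth map of $H^s(M,\R)$
into itself when $\phi\in C^\infty(M\times\R,\R)$ and $s>d/2$.

\subsection{Hamiltonian formalism}\label{s.ham}

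We regard $H^s$ as a real vector space and use the pairing
$\langle u,h\rangle=\Re\int_Mu\bar h\,dx$. Let $s\geq d$. For a smooth real
function $F$ on an open subset of $H^s$, with differential $DF$, define
$\nabla F\in H^{-s}$ by $DF(u)h=\langle\nabla F(u),h\rangle$, and set
$X_F=\im\nabla F$. We say that $F$ is \emph{regular} if $\nabla F$ is a
smooth map into $H^s$. The Poisson bracket
\[
\{F,A\}=\langle\nabla A,X_F\rangle=-\{A,F\}
\]
is a smooth function as soon as one of $F,A$ is regular. If both are, the
symmetry of second differentials gives
\begin{equation}\label{gradbr}
\nabla\{F,A\}=D(\nabla A)\,X_F-D(\nabla F)\,X_A ,
\end{equation}
so that $\{F,A\}$ is regular. We write $\ad_FA=\{F,A\}$.

Let $\Lambda=\sqrt{P^2+m^2}$, with eigenvalues
$\omega_a=\sqrt{\lambda_a^2+m^2}$. In the unknown
$u=\Lambda^{-1/2}\partial_tv+\im\Lambda^{1/2}v$, equation \eqref{KG}
becomes
\begin{equation}\label{ham}
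\dot u=X_G(u)=\im\Lambda u-\Lambda^{-1/2}\partial_2f(x,\Lambda^{-1/2}\Im u),
\end{equation}
where $G=G_2+\tilde G$ and
\[
G_2(u)=\tfrac12\langle\Lambda u,u\rangle,\qquad
\tilde G(u)=\int_Mf(x,\Lambda^{-1/2}\Im u)\,dx .
\]
The function $G_2$ is smooth on $H^s$ and $\tilde G$ is regular. Note that
$\norm{u}_{s-1/2}$ is equivalent to
$\norm{v}_{H^s}+\norm{\partial_tv}_{H^{s-1}}$.

A diffeomorphism $\Phi$ between open subsets of $H^s$ is \emph{canonical}
if its differential preserves the form $\langle\im h,h'\rangle$. For
regular $A$ and smooth $A'$, it follows from the definitions that
\begin{equation}\label{canon}
X_{A\circ\Phi}=(D\Phi)^{-1}(X_A\circ\Phi),\qquad
\{A\circ\Phi,A'\circ\Phi\}=\{A,A'\}\circ\Phi .
\end{equation}
In particular $A\circ\Phi$ is regular.

Let $F$ be regular with $X_F(u)=O(\norm u_s^2)$. By the theory of ordinary
differential equations in Banach spaces, the flow $\Phi^t$ of $X_F$ is
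defined for $|t|\leq1$ on a neighborhood of $0$, is smooth in $(t,u)$, and
satisfies
\begin{equation}\label{flow}
\norm{\Phi^t(u)-u}_s\leq C\norm u_s^2,\qquad
\frac d{dt}\,A\circ\Phi^t=\{F,A\}\circ\Phi^t
\end{equation}
for every smooth $A$. Each $\Phi^t$ is canonical, because the linearized
equation reads $\dot h=\im Sh$ with $S=D(\nabla F)$ symmetric.

\subsection{Birkhoff Normal Form}\label{s.bnf}

Set $J_n(u)=\frac12\norm{\Pi_nu}_{L^2}^2$. These functions are regular and
commute with $G_2$. The null set $\N$ below is the same as in theorem
\ref{thm1}.

\begin{theorem}[{\cite[theorem 2.6]{BDGS}}]\label{thm2}
For each $r\geq1$ there is $s_1\geq d$ such that the following holds for
all $m\notin\N$, all $s\geq s_1$ and all $f$ as in \eqref{KG}. There is a
canonical diffeomorphism $\Tr:\V\to\U$ between neighborhoods of $0$ in
$H^s$ such that
\[
G\circ\Tr=G_2+\Ze+\Rem,
\]
where
\begin{itemize}
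\item[i)] $\Ze$ is a real continuous polynomial of degree at most $r+2$,
and $\{J_n,\Ze\}=0$ for all $n$;
\item[ii)] $\Rem$ is regular, vanishes to order $r+3$ at $0$, and
$\norm{X_\Rem(u)}_s\leq C\norm u_s^{r+2}$ on $\V$;
\item[iii)] $\norm{\Tr(u)-u}_s\leq C\norm u_s^2$ on $\V$, and
$\norm{\Tr^{-1}(u)-u}_s\leq C\norm u_s^2$ on $\U$.
\end{itemize}
\end{theorem}

Theorem \ref{thm1} will be read off from the next statement, which also
gives the almost conservation of the $J_n$.

\begin{corollary}\label{cor}
Let $r,m,s,f$ be as in theorem \ref{thm2}. If $\epsilon$ is small enough
and $\norm{u(0)}_s\leq\epsilon$, then \eqref{ham} has a unique solution
$u\in C^0(H^s)\cap C^1(H^{s-1})$ on $|t|\leq\epsilon^{-r}$. On this
interval $\norm{u(t)}_s\leq2\epsilon$ and
\begin{equation}\label{estJ}
\sum_{n\geq1}n^{2s}\,|J_n(u(t))-J_n(u(0))|\leq C\epsilon^3 .
\end{equation}
\end{corollary}

\section{Proof of the main results}

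Section \ref{s.tame} introduces the class of polynomials in which we work,
and section \ref{s.div} bounds the small divisors. The homological equation
is solved, and theorem \ref{thm2} proved, in section \ref{s.nf}. The
dynamical consequences are drawn in section \ref{s.dyn}.

\subsection{Tame multilinear forms}\label{s.tame}

Let $\E$ be the space of finite complex linear combinations of the $e_a$.
By a \emph{polynomial of degree $k\geq3$} we mean, in this subsection, a
function $Q(u)=L(u,\dots,u)$ on $\E$, where $L:\E^k\to\R$ is symmetric and
$\R$-multilinear. The form $L$ is determined by $Q$.

\begin{definition}\label{d.tame}
For $s\geq\sigma\geq d$, let $|Q|_{s,\sigma}\in[0,+\infty]$ be the best
constant $C$ in
\begin{equation}\label{tame}
|L(u_1,\dots,u_k)|\leq C\norm{u_1}_{-s}\sum_{l=2}^k\norm{u_l}_s
\prod_{l'\neq1,l}\norm{u_{l'}}_\sigma .
\end{equation}
We write $Q\in\Hc_k^\sigma$ if $|Q|_{s,\sigma}<+\infty$ for every
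$s\geq\sigma$.
\end{definition}

The spaces $\Hc_k^\sigma$ increase with $\sigma$. By duality,
$Q\in\Hc_k^\sigma$ if and only if $\nabla Q(u)=B(u,\dots,u)$ for a
multilinear map $B$ such that, for every $s\geq\sigma$,
\begin{equation}\label{tameB}
\norm{B(u_2,\dots,u_k)}_s\leq C_s\sum_{l}\norm{u_l}_s
\prod_{l'\neq l}\norm{u_{l'}}_\sigma .
\end{equation}
Indeed \eqref{tameB} survives symmetrization, and for symmetric $B$ one has
$\langle B(u_2,\dots,u_k),h\rangle=kL(h,u_2,\dots,u_k)$. In particular an
element of $\Hc_k^\sigma$ extends to a regular function on $H^s$ for every
$s\geq\sigma$.

\begin{lemma}\label{l.alg}
i) The term $Q_k$ of degree $k\geq3$ in the Taylor series of $\tilde G$ at
$0$ belongs to $\Hc_k^d$.

ii) If $Q\in\Hc_k^\sigma$ and $Q'\in\Hc_{k'}^\sigma$, then
$\{Q,Q'\}\in\Hc_{k+k'-2}^\sigma$.
\end{lemma}

\begin{proof}
i) With $f_k=\partial_2^kf(\cdot,0)/k!$ we have
$\nabla Q_k(u)=\im k\Lambda^{-1/2}\bigl(f_k\,(\Lambda^{-1/2}\Im
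u)^{k-1}\bigr)$. As $\Lambda^{-1/2}$ is bounded on every $H^s$,
\eqref{tameB} follows from \eqref{moser}.

ii) Let $B,B'$ be the symmetric maps associated with $Q,Q'$. By
\eqref{gradbr}, $\nabla\{Q,Q'\}(u)$ is a linear combination of
\[
B'(\im B(u,\dots,u),u,\dots,u)\quad\text{and}\quad
B(\im B'(u,\dots,u),u,\dots,u).
\]
Replace the $u$'s by independent arguments and apply \eqref{tameB} to the
outer map. The inner map then appears either in the norm of $H^s$ or in
that of $H^\sigma$, and we apply to it \eqref{tameB} with the corresponding
index. Each resulting term has one factor measured in $H^s$ and all others
in $H^\sigma$.
\end{proof}

For $u=\sum u_ae_a$, put $u_a^+=u_a$ and $u_a^-=\bar u_a$. An \emph{index
of length $k$} is a family $\bj=(a_l,\rho_l)_{1\leq l\leq k}$ with
$a_l\geq1$ and $\rho_l=\pm1$. We attach to it
\[
u^\bj=\prod_{l}u_{a_l}^{\rho_l},\qquad
\Omega(\bj)=\sum_l\rho_l\,\omega_{a_l},\qquad
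q_n(\bj)=\sum_{l:\ n(a_l)=n}\rho_l .
\]
We call $\bj$ \emph{balanced} if $q_n(\bj)=0$ for all $n$. For $k\geq3$,
$\mu(\bj)$ denotes the third largest of $n(a_1),\dots,n(a_k)$, counted with
multiplicity.

Expanding $L$, we may write $Q(u)=\sum_\bj c_\bj u^\bj$, the sum being
finite for each $u\in\E$. The flows $e^{\im t\Lambda}$ of $G_2$ and
$e^{\im t\Pi_n}$ of $J_n$ multiply $u^\bj$ by $e^{\im t\Omega(\bj)}$ and
$e^{\im tq_n(\bj)}$ respectively. Hence, on $\E$,
\begin{equation}\label{diag}
\{G_2,Q\}=\sum_\bj\im\,\Omega(\bj)\,c_\bj u^\bj,\qquad
\{J_n,Q\}=\sum_\bj\im\,q_n(\bj)\,c_\bj u^\bj .
\end{equation}

\begin{lemma}\label{l.split}
For $N\geq1$, the function $Q^{[N]}=\sum_{\mu(\bj)=N}c_\bj u^\bj$ is a real
polynomial of degree $k$, and for $\kappa\geq0$, $s\geq\sigma+\kappa$,
\[
|Q^{[N]}|_{s,\sigma+\kappa}\leq3^kN^{-\kappa}\,|Q|_{s,\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_{<N}=\sum_{n<N}\Pi_n$ and $\Pi_{>N}=\sum_{n>N}\Pi_n$. The equality
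$\mu(\bj)=N$ means that at most two of the $n(a_l)$ are $>N$ and at least
three are $\geq N$. So the symmetric form of $Q^{[N]}$ is
\[
\sum_\pi L(\pi_1u_1,\dots,\pi_ku_k),
\]
summed over those $\pi\in\{\Pi_{<N},\Pi_N,\Pi_{>N}\}^k$ in which at most
two entries equal $\Pi_{>N}$ and at least three differ from $\Pi_{<N}$.
Apply \eqref{tame} to one of these at most $3^k$ terms. For each $l$ there
is an $l'\notin\{1,l\}$ with $\pi_{l'}\neq\Pi_{<N}$, and for this $l'$
\[
\norm{\pi_{l'}u_{l'}}_\sigma\leq N^{-\kappa}\norm{u_{l'}}_{\sigma+\kappa}.
\]
For the other factors we use that the projectors have norm at most one and
that $\norm{\cdot}_\sigma\leq\norm{\cdot}_{\sigma+\kappa}$.
\end{proof}

\subsection{Small divisors}\label{s.div}

\begin{proposition}\label{p.div}
There are a null set $\N\subset(0,+\infty)$ and positive numbers
$(\nu_k)_{k\geq3}$ such that, for $m\notin\N$ and $k\geq3$, there is $c>0$
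with
\[
|\Omega(\bj)|\geq c\,\mu(\bj)^{-\nu_k}
\]
for every unbalanced index $\bj$ of length $k$.
\end{proposition}

We begin with a bound in terms of the largest frequency. Recall that the
divided difference of a smooth real function $\chi$ at $p+1$ distinct
points equals $\chi^{(p)}(\xi)/p!$ for some $\xi$ in their convex hull.

\begin{lemma}\label{l.div}
Let $k\geq1$ and $\theta_k=k(kd+4k+7)$. For almost every $m>0$ there is
$c>0$ such that
\begin{equation}\label{weak}
|\Omega(\bj)+\beta\ell|\geq cN^{-\theta_k}
\end{equation}
for all $N\geq1$, all $\ell\in\Z$ and all $\bj$ of length $k$ with
$\max_ln(a_l)\leq N$, unless $\bj$ is balanced and $\ell=0$.
\end{lemma}

\begin{proof}
We may take $N$ to be an integer and let $y=m^2$ vary in a compact interval
$I\subset(0,+\infty)$. In the first two steps we fix an admissible pair
$(\bj,\ell)$, and constants do not depend on $\bj,\ell,N,y$. Put
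$z_l=\lambda_{a_l}^2+y\in[c,CN^2]$ and
\[
\Theta(y)=\Omega(\bj)+\beta\ell=\beta\ell+\sum_l\rho_lz_l^{1/2}.
\]
For $p\geq1$ we have $\Theta^{(p)}(y)=\varkappa_p\sum_l\rho_lz_l^{1/2-p}$
with a constant $\varkappa_p\neq0$.

\smallskip\noindent\emph{Step 1: one derivative of $\Theta$ is not small.}
Let $\phi$ be a smooth real function whose derivatives of orders
$0,\dots,k-1$ are $O(N)$ on $[c,CN^2]$. The same derivatives of
$\chi(z)=z^{k-1/2}\phi(z)$ are $O(N^{2k})$, and so are the divided
differences of $\chi$ at the distinct points among $z_1,\dots,z_k$, however
close these may be. By Newton's formula, the polynomial
$\sum_{p=1}^kb_pz^{k-p}$ of lowest degree which interpolates $\chi$ at
these points has coefficients $b_p=O(N^{4k})$. Since
$\phi(z_l)=\sum_pb_pz_l^{1/2-p}$, we get
\begin{equation}\label{interp}
\Bigl|\sum_l\rho_l\phi(z_l)\Bigr|\leq
CN^{4k}\max_{1\leq p\leq k}|\Theta^{(p)}(y)| .
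\end{equation}
For $\phi(z)=z^{1/2}$ the left side is $|\Theta(y)-\beta\ell|$. Next, given
$n$, the points $z_l$ with $n(a_l)=n$ are at distance at least $c_1^2$ from
the other $z_l$. So there is a $\phi$, with derivatives bounded uniformly,
equal to $1$ at the former and to $0$ at the latter. For this $\phi$ the
left side of \eqref{interp} is $|q_n(\bj)|$. One of the integers $\ell$,
$q_n(\bj)$ is not zero, and therefore
\begin{equation}\label{nondeg}
\max_{0\leq p\leq k}|\Theta^{(p)}(y)|\geq\eta:=cN^{-4k}\qquad(y\in I).
\end{equation}

\smallskip\noindent\emph{Step 2: sublevel sets.} This argument is classical
(see for instance \cite{CCW}). Let $0<\gamma\leq\eta/2$ and
$S=\{y\in I:|\Theta(y)|<\gamma\}$. The derivatives of $\Theta$ of orders
$1,\dots,k+1$ are bounded on $I$. By \eqref{nondeg}, $I$ is thus a union of
at most $C/\eta$ intervals $I'$, on each of which
$|\Theta^{(p)}|\geq\eta/2$ for some fixed $p\leq k$. If $S\cap I'$ has
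measure $b>0$, then $p\geq1$, and we can pick successively $p+1$ points of
$S\cap I'$ at mutual distances at least $b/(2p+1)$. The divided difference
of $\Theta$ at these points is at least $\eta/(2\,p!)$ and at most
$C\gamma b^{-p}$ in modulus. Hence $b\leq C(\gamma/\eta)^{1/k}$, and
\[
\operatorname{meas}S\leq C\eta^{-1}(\gamma/\eta)^{1/k}
\leq CN^{4k+4}\gamma^{1/k}.
\]

\smallskip\noindent\emph{Step 3: summation.} Take $\gamma=N^{-\theta_k}$,
with $N$ large. The set $S$ is empty unless $|\ell|\leq CN$. By
\eqref{weyl} this leaves at most $CN^{kd+1}$ pairs $(\bj,\ell)$, and the
union of the corresponding sets has measure at most $CN^{-2}$. By the
Borel-Cantelli lemma, for almost every $y\in I$ inequality \eqref{weak}
holds with $c=1$ for all $N$ from some $N_0$ on. It then holds for all $N$
with $c=N_0^{-\theta_k}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p.div}]
Let $\N$ be the union over $k$ of the exceptional sets of lemma
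\ref{l.div}, and fix $m\notin\N$. Since
$\omega_a-\lambda_a=m^2/(\omega_a+\lambda_a)$, \eqref{cluster} gives
\begin{equation}\label{asym}
\omega_a=\beta n(a)+\alpha+O(n(a)^{-\delta}).
\end{equation}
Order $\bj$ so that the numbers $n_l=n(a_l)$ are nonincreasing, and write
$\mu=n_3$. Let $\bj'$ be $\bj$ without its first two entries. Set
$N=R\mu^{\theta_{k-2}/\delta}\geq R\mu$, where $R$ is a large constant, and
$\nu_k=\theta_k\theta_{k-2}/\delta$.

If $n_1\leq N$, the result is \eqref{weak} with $\ell=0$. Suppose that
$n_1>N$. We may assume $|\Omega(\bj)|\leq1$, so that
$|\rho_1\omega_{a_1}+\rho_2\omega_{a_2}|\leq1+|\Omega(\bj')|\leq C\mu$. For
$R$ large this forces $\rho_2=-\rho_1$ and $n_2\geq N/2$. By \eqref{asym},
\[
\Omega(\bj)=\Omega(\bj')+\beta\ell+O(N^{-\delta}),\qquad
\ell=\rho_1(n_1-n_2).
\]
If $\ell=0$, then $q_n(\bj')=q_n(\bj)$ for all $n$, so $\bj'$ is
unbalanced. Thus lemma \ref{l.div} always applies to $(\bj',\ell)$, with
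$\mu$ in place of $N$, and gives
$|\Omega(\bj)|\geq(c-CR^{-\delta})\mu^{-\theta_{k-2}}$. This concludes the
proof for $R$ large.
\end{proof}

\subsection{Proof of theorem \ref{thm2}}\label{s.nf}

Fix $m\notin\N$. The main point is the following.

\begin{proposition}\label{p.hom}
Let $k\geq3$, $\kappa=\nu_k+2$ and $Q\in\Hc_k^\sigma$. There are
$F,Z\in\Hc_k^{\sigma+\kappa}$ such that
\begin{equation}\label{hom}
\{F,G_2\}+Q=Z,\qquad\{J_n,Z\}=0\quad\text{for all }n .
\end{equation}
\end{proposition}

\begin{proof}
Choose an even real function $\psi\in C_c^\infty((-1,1))$ equal to $1$ near
$0$. The functions $\psi(\xi)$ and $(1-\psi(\xi))/(\im\xi)$ belong to
$H^1(\R)$, so their Fourier transforms are integrable. Both are changed
into their conjugates by $\xi\mapsto-\xi$. Hence there are real
$w,W\in L^1(\R)$ with
\[
\int_\R w(t)e^{\im t\xi}\,dt=\psi(\xi),\qquad
\im\xi\int_\R W(t)e^{\im t\xi}\,dt=1-\psi(\xi).
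\]
Let $\gamma_N=cN^{-\nu_k}$, with $c$ given by proposition \ref{p.div}. For
$u\in\E$ define
\begin{align*}
Z(u)&=\sum_{N\geq1}\int_\R w(t)\,
Q^{[N]}(e^{\im t\Lambda/\gamma_N}u)\,dt,\\
F(u)&=\sum_{N\geq1}\frac1{\gamma_N}\int_\R W(t)\,
Q^{[N]}(e^{\im t\Lambda/\gamma_N}u)\,dt .
\end{align*}
For given $u$ the sums are finite, and $F,Z$ are real polynomials of degree
$k$. Because $e^{\im t\Lambda}$ preserves each norm in \eqref{tame},
composition with it does not change $|\cdot|_{s,\sigma+\kappa}$. Lemma
\ref{l.split} then gives, for every $s\geq\sigma+\kappa$,
\[
|Z|_{s,\sigma+\kappa}+|F|_{s,\sigma+\kappa}\leq
3^k\sum_{N\geq1}\bigl(\norm w_{L^1}+c^{-1}N^{\nu_k}\norm W_{L^1}\bigr)
N^{-\nu_k-2}\,|Q|_{s,\sigma}<+\infty .
\]

Write $Q=\sum c_\bj u^\bj$ and $\xi_\bj=\Omega(\bj)/\gamma_{\mu(\bj)}$. By
the choice of $w,W$ and by \eqref{diag},
\[
Z=\sum_\bj\psi(\xi_\bj)\,c_\bj u^\bj,\qquad
\{G_2,F\}=\sum_\bj\bigl(1-\psi(\xi_\bj)\bigr)c_\bj u^\bj=Q-Z .
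\]
If $\bj$ is unbalanced, then $|\xi_\bj|\geq1$ by proposition \ref{p.div},
so $\psi(\xi_\bj)=0$. Only balanced indices occur in $Z$, and
$\{J_n,Z\}=0$ by \eqref{diag}. This proves \eqref{hom} on $\E$. All its
terms are continuous on $H^{\sigma+\kappa}$, where $\E$ is dense.
\end{proof}

We now construct $\Tr$ as the time one flow of a single polynomial
$F=F_3+\dots+F_{r+2}$, with $F_k$ homogeneous of degree $k$. Let
$Q_3,Q_4,\dots$ be the Taylor terms of $\tilde G$. In the formal series
$e^{\ad_F}(G_2+Q_3+Q_4+\cdots)$, the term of degree $2$ is $G_2$. For
$3\leq k\leq r+2$, the term of degree $k$ is $\{F_k,G_2\}+Q_k'$, where
\begin{equation}\label{Qprime}
Q'_k=Q_k+\sum_{p\geq1}\ \sum_{k_0,\dots,k_p}
\ad_{F_{k_1}}\cdots\ad_{F_{k_p}}
\Bigl(\frac{Q_{k_0}}{p!}+\frac{\{F_{k_0},G_2\}}{(p+1)!}\Bigr).
\end{equation}
The inner sum runs over $k_0,\dots,k_p\geq3$ with
$k_0+\dots+k_p=k+2p$. These integers are all smaller than $k$, and the sum
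is finite.

Put $\sigma_2=d$ and $\sigma_k=\sigma_{k-1}+\nu_k+2$. Suppose that for
$3\leq j<k$ we have chosen $F_j$ in such a way that $F_j$ and $\{F_j,G_2\}$
lie in $\Hc_j^{\sigma_j}$. By lemma \ref{l.alg} and \eqref{Qprime},
$Q_k'\in\Hc_k^{\sigma_{k-1}}$. Proposition \ref{p.hom} provides
$F_k,Z_k\in\Hc_k^{\sigma_k}$ with
\[
\{F_k,G_2\}+Q'_k=Z_k,\qquad\{J_n,Z_k\}=0\quad\text{for all }n .
\]
In particular $\{F_k,G_2\}=Z_k-Q_k'\in\Hc_k^{\sigma_k}$, and the induction
continues. We set $\Ze=Z_3+\dots+Z_{r+2}$, which satisfies i), and
$s_1=\sigma_{r+2}$, which depends neither on $f$ nor on $m$.

Let $s\geq s_1$. The polynomial $F$ is regular on $H^s$. Let $\Phi^t$ be
its flow, $\V$ a small ball centered at $0$, $\Tr=\Phi^1$ and
$\U=\Tr(\V)$. Then $\Tr$ is canonical, $\Tr^{-1}=\Phi^{-1}$, and iii)
follows from \eqref{flow}.

It remains to prove ii) for $\Rem=G\circ\Tr-G_2-\Ze$. By \eqref{flow},
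\[
\Rem=\tilde G-\Ze+\int_0^1\{F,G\}\circ\Phi^t\,dt .
\]
The function $\{F,G\}=\{F,G_2\}+\{F,\tilde G\}$ is regular, so $\Rem$ is
regular by \eqref{canon}. Next, Taylor's formula in $t$ gives
\[
G\circ\Tr=\sum_{p=0}^r\frac1{p!}\ad_F^pG
+\frac1{r!}\int_0^1(1-t)^r\,(\ad_F^{r+1}G)\circ\Phi^t\,dt .
\]
Since $X_F$ vanishes to order two, $\ad_F$ raises by at least one the order
of vanishing of a smooth function at $0$. The integral is thus
$O(\norm u_s^{r+3})$, and $G\circ\Tr$ agrees up to degree $r+2$ with the
formal series above, that is with $G_2+\Ze$. So $\Rem$ vanishes to order
$r+3$. The smooth map $\nabla\Rem:\V\to H^s$ then has vanishing derivatives
at $0$ up to order $r+1$. Taylor's formula yields
$\norm{X_\Rem(u)}_s\leq C\norm u_s^{r+2}$ if $\V$ is small enough.\qed

\subsection{Proof of theorem \ref{thm1}}\label{s.dyn}

We first prove corollary \ref{cor}. The group $e^{\im t\Lambda}$ is
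isometric on $H^s$ and $X_{\tilde G}:H^s\to H^s$ is smooth. By Duhamel's
formula and the contraction principle, \eqref{ham} has a unique local
solution in $C^0(H^s)\cap C^1(H^{s-1})$, which can be continued as long as
it stays in a small ball of $H^s$.

Assume that $\norm{u(0)}_s\leq\epsilon$ and that $\norm{u(t)}_s\leq2\epsilon$
for $|t|\leq T$, where $T\leq\epsilon^{-r}$. For $\epsilon$ small,
$\tilde u=\Tr^{-1}(u)$ is defined, and iii) gives
$\norm{\tilde u}_s\leq3\epsilon$ and
\begin{equation}\label{close}
\sum_nn^{2s}|J_n(u)-J_n(\tilde u)|\leq
\tfrac12\norm{u-\tilde u}_s\bigl(\norm u_s+\norm{\tilde u}_s\bigr)
\leq C\epsilon^3 .
\end{equation}

The function $A=J_n\circ\Tr^{-1}$ is regular by \eqref{canon}. For $t'$
close to $t$,
\[
A(u(t'))-A(u(t))=\int_0^1\bigl\langle
\nabla A\bigl((1-\lambda)u(t)+\lambda u(t')\bigr),\,u(t')-u(t)\bigr\rangle
\,d\lambda .
\]
As $u$ is continuous in $H^s$ and $C^1$ in $L^2$, it follows that $A(u(t))$
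is $C^1$, with derivative $\langle\nabla A(u),X_G(u)\rangle=\{G,A\}(u)$.
Using \eqref{canon} and $\{G_2+\Ze,J_n\}=0$, we obtain
\[
\frac d{dt}J_n(\tilde u)=\{G\circ\Tr,J_n\}(\tilde u)
=\{\Rem,J_n\}(\tilde u)
=\langle\Pi_n\tilde u,\Pi_nX_\Rem(\tilde u)\rangle .
\]
Integrate in time, multiply by $n^{2s}$ and sum over $n$. By the
Cauchy-Schwarz inequality and ii), for $|t|\leq T$,
\[
\sum_nn^{2s}|J_n(\tilde u(t))-J_n(\tilde u(0))|\leq
\Bigl|\int_0^t\norm{\tilde u}_s\norm{X_\Rem(\tilde u)}_s\,dt'\Bigr|
\leq CT\epsilon^{r+3}\leq C\epsilon^3 .
\]
Together with \eqref{close}, this proves \eqref{estJ} for $|t|\leq T$.
Since $\norm u_s^2=2\sum n^{2s}J_n(u)$, we get
$\norm{u(t)}_s^2\leq\epsilon^2+C\epsilon^3\leq2\epsilon^2$ for $\epsilon$
small. This improves the assumed bound. By continuity the solution extends,
with the same estimates, to $|t|\leq\epsilon^{-r}$, and corollary \ref{cor}
is proved.

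Finally, let $s_0$ be an integer with $s_0\geq s_1+\frac12$, and let
$s\geq s_0$. The data \eqref{data} correspond to
$\norm{u(0)}_{s-1/2}\leq C_1\epsilon$. Apply corollary \ref{cor} with
$s-\frac12$ and $C_1\epsilon$ in place of $s$ and $\epsilon$, and return to
$v=\Lambda^{-1/2}\Im u$, $\partial_tv=\Lambda^{1/2}\Re u$. This gives
theorem \ref{thm1} with $c=C_1^{-r}$.\qed

\begin{remark}
The proof of theorem \ref{thm2} uses the form of the nonlinearity only
through the regularity of $\tilde G$ and lemma \ref{l.alg} i). It therefore
applies to any perturbation which vanishes to order three, is regular on
$H^s$ for large $s$, and whose Taylor terms lie in the spaces
$\Hc_k^\sigma$ for some $\sigma$. The index $s_1$ then depends on $\sigma$.
No condition on the moduli of the coefficients is required.
\end{remark}

\end{document}
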